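\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Local complementation and the\\ pressing game conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pressing game removes the edges of a looped graph by local
complementations at looped vertices. It abstracts the problem of sorting a
signed permutation by reversals. Bixby, Flint and Mikl\'{o}s conjectured that
any two successful pressing sequences of a graph are joined by a chain of
successful sequences, each obtained from the one before by deleting at most
four letters and inserting equally many, and they proved this for paths. We
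prove the conjecture for all graphs, and show that four cannot be replaced by
three. The argument rests on the invariance of binary nullity under local
complementation. With the circuit-nullity formula, it also yields a
connectivity theorem for the shortest reversal scenarios of every signed
permutation without hurdles.

\bigskip

\textit{Keywords. }circuit partition, Euler circuit, interlacement, local
complement, nullity, pressing game, sorting by reversals

\bigskip

\textit{2020 Mathematics Subject Classification.} 05C50, 05C45, 92D15
\end{abstract}

\section{Introduction}

A \textit{looped graph} is a finite graph without multiple edges, in which
each vertex may carry one loop. (A vertex is never counted among its own
neighbors.) To \textit{press} a looped vertex $v$ of $G$ we toggle the loop at
each neighbor of $v$, toggle the adjacency of each pair of neighbors of $v$,
and erase all the edges incident on $v$, including the loop. The result is
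denoted $G/v$. A sequence of vertices is \textit{valid} if each of its letters
is looped after the preceding ones have been pressed, and a valid sequence is
\textit{successful} if it leaves no edges at all. In the literature on this
\textit{pressing game}, looped and unlooped vertices are often called black
and white.

The game comes from the comparison of genomes. A \textit{reversal} of a signed
permutation inverts the order and the signs of a block of consecutive entries.
Hannenhalli and Pevzner \cite{HP} showed how to find a shortest sequence of
reversals leading to the identity, and the main step of their method amounts
to finding a successful sequence in an associated overlap graph; see also
\cite{Be}. There are usually many shortest scenarios, and statistical
inference calls for a random one \cite{MS}. One natural Markov chain resamples
a window of consecutive reversals; Mikl\'{o}s, M\'{e}lyk\'{u}ti and Swenson
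\cite{MMS} proved that it can mix slowly. Another alters a few letters of a
pressing sequence, in positions that need not be consecutive. For this second
chain, even irreducibility has been unknown.

All the successful sequences of $G$ have the same length $r$, the rank of the
adjacency matrix of $G$ over $GF(2)$ \cite{CD, HV}. We say two of them are
\textit{within distance} $k$ if they have a common subsequence of length at
least $r-k$. The \textit{pressing game conjecture} of Bixby, Flint and
Mikl\'{o}s \cite{BFM} asserts that steps of distance at most 4 connect all the
successful sequences of a graph. They proved it for paths, where distance 2
suffices, and reported that one case of their argument resisted extension to
other graphs. Cooper and Davis \cite{CD} characterized successful sequences by
means of Cholesky factorizations over $GF(2)$, and expressed doubt that the
conjecture holds in general. Later work describes the graphs with only one
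successful sequence \cite{CW}, and relates pressing sequences to linear
extensions of posets \cite{CGW}. As far as we know, the conjecture itself has
remained open beyond the case of paths.

Our approach has a parallel in Traldi's treatment of the Kauffman bracket
\cite{T4}. There the circuit partitions of a 4-regular graph are measured by
nullities of matrices derived from an interlacement graph. Changing the Euler
system changes the interlacement graph by local complementations but preserves
every one of these nullities, and this invariance persists for graphs that do
not come from Euler systems. A reversal is a $\kappa$-transformation of an
Euler circuit in the sense of Kotzig \cite{K}, a connection developed by
Brijder \cite{Br}, so the same principle applies to the pressing game. A
successful sequence is a chain of vertex sets of nullity 0, and we are free to
examine this chain from its beginning, from an intermediate stage, or from its
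end.

The purpose of this paper is to prove the conjecture by exploiting that
freedom. In Section 2 we put the invariance of nullity in a coordinate-free
form, and in Section 3 we give two ways to produce new valid sequences from
old ones. Section 4 shows that a smallest counterexample has a nonsingular
adjacency matrix. In Section 5 we determine what such a graph must look like
near two first letters that cannot be connected. In Section 6 we compare this
description with the one obtained by reading sequences backward, and reach a
contradiction. Section 7 presents an example. Together these sections
establish the following.

\begin{theorem}
\label{main} (a) If $\sigma$ and $\tau$ are successful sequences of a looped
graph $G$, then there are successful sequences $\sigma=\sigma_{0},\sigma
_{1},\ldots,\sigma_{k}=\tau$ of $G$ such that each $\sigma_{i}$ is within
distance 4 of $\sigma_{i-1}$.

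(b) There is a looped circle graph with seven vertices for which part (a)
fails if 4 is replaced by 3.
\end{theorem}

Pressing sequences account for all the shortest scenarios of a signed
permutation only in special cases, such as the infinite sites model discussed
in \cite{BFM}. In Section 8 we apply Theorem \ref{main} to larger
interlacement graphs, and obtain a connectivity theorem that covers all the
shortest scenarios of any permutation without hurdles. We do not treat
hurdles, and we prove nothing about rates of mixing.

\section{Local complementation and nullity}

Let $G$ be a looped graph with vertex set $V$, and let $A=A(G)$ be its
adjacency matrix over $GF(2)$, with loops recorded on the diagonal. If $v$ is
looped and $v\notin S\subseteq V$, then the principal submatrices
$A(G)[S\cup\{v\}]$ and $A(G/v)[S]$ have the same nullity. This is one of the
calculations behind the invariance of the bracket in \cite{T4}. It will be
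convenient to have a single space in which all such calculations take place.

\begin{definition}
The \emph{space} of $G$ is $E=GF(2)^{V}/\ker A$, with the nondegenerate
symmetric bilinear form $x\cdot y$ induced by $A$. Its \emph{characteristic
vector} is the unique $\chi\in E$ with $\chi\cdot x=x\cdot x$ for every $x\in
E$.
\end{definition}

The vector $\chi$ exists because $x\mapsto x\cdot x$ is linear. We use the
same letter for a vertex and its image in $E$; if $A$ is singular, different
vertices may have the same image. The vertices span $E$, and $A$ is their Gram
matrix. For any list or set $S$ of vectors, $\det S$ denotes the determinant
of its Gram matrix, with $\det\emptyset=1$. Thus $\det S=1$ if and only if $S$
is a basis of a nondegenerate subspace. Juxtaposition denotes concatenation of
lists, and all projections are orthogonal.

We write $G/\alpha$ for the result of pressing a valid sequence $\alpha$, and
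call $\alpha$ \textit{maximal} if $G/\alpha$ has no loop. The first two parts
of the next proposition are essentially in \cite{CD, HV}.

\begin{proposition}
\label{basic} (a) A sequence $\alpha=a_{1}\ldots a_{m}$ is valid if and only
if $\det(a_{1}\ldots a_{i})=1$ for every $i\leq m$.

Suppose now that $\alpha$ is valid, with span $U$. Let $e_{i}$ be the
projection of $a_{i}$ on $\langle a_{1},\ldots,a_{i-1}\rangle^{\perp}$, and
let $\chi_{\alpha}=e_{1}+\cdots+e_{m}$.

(b) The $e_{i}$ form an orthonormal basis of $U$, and $A(G/\alpha)$ is the
Gram matrix of the projections of the vertices on $U^{\perp}$. In particular
$G/\alpha$ depends only on $U$, and $\alpha$ is successful if and only if
$U=E$.

(c) A vertex $z$ is looped in $G/\alpha$ if and only if $z\cdot(\chi
+\chi_{\alpha})=1$. The sequence $\alpha$ is maximal if and only if
$\chi=\chi_{\alpha}$, and this holds if and only if $\chi\in U$.

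(d) If $S=\{a_{1},\ldots,a_{m}\}$ then $\chi_{\alpha}=\sum_{w\in S}%
\det(S-w)\,w$. In particular, the coefficient of $a_{m}$ is 1.
\end{proposition}

\begin{proof}
If $v\cdot v=1$, the projections of $x$ and $y$ on $v^{\perp}$ have product
$x\cdot y+(x\cdot v)(y\cdot v)$, which is the $xy$ entry of $A(G/v)$. Parts
(a) and (b) follow by induction, since $\det(a_{1}\ldots a_{i})=e_{i}\cdot
e_{i}$ when $a_{1}\ldots a_{i-1}$ is valid.

The $zz$ entry of $A(G/\alpha)$ is $z\cdot z+\sum z\cdot e_{i}=z\cdot
(\chi+\chi_{\alpha})$. As $\chi\cdot e_{i}=1$ for every $i$, $\chi_{\alpha}$
is the projection of $\chi$ on $U$. This proves (c). For (d), let
$\{w^{\ast}\}$ be the basis of $U$ dual to $S$. The coefficient of $w$ in
$\chi_{\alpha}$ is $\chi\cdot w^{\ast}=w^{\ast}\cdot w^{\ast}$. This is the
$ww$ entry of $A[S]^{-1}$, namely $\det(S-w)$.
\end{proof}

The \textit{level} of a vertex $z$ with respect to $\alpha$ is the largest $j$
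with $z\cdot e_{j}=1$, or 0 if there is no such $j$. Two simple observations
will be useful. If $z\in U$ has level $j\geq1$, then substituting $z$ for
$a_{j}$ does not change the span of any prefix, so it gives a valid sequence.
If $z$ has level 0, then $z$ has the same loop status and the same neighbors
in $G/\alpha$ as in $G$.

\section{Insertions and exchanges}

A connected component of a looped graph is \textit{bad} if it has at least two
vertices and no loop. Pressing never alters a bad component, so a graph that
has one has no successful sequence. A vertex is \textit{safe} if it is the
first letter of some successful sequence. The following lemma is a form of an
idea of Tannier, Bergeron and Sagot \cite{TBS}: a sequence that has reached a
dead end can be repaired by inserting letters, without discarding any.

\begin{lemma}
\label{insert} Let $\alpha=a_{1}\ldots a_{m}$ be a maximal valid sequence of
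$G$.

(a) Suppose $p$ and $q$ are adjacent in $G/\alpha$, $p$ has level $j\geq1$ and
$q$ has level at most $j$. Then $a_{1}\ldots a_{j-1}\,pq\,a_{j}\ldots a_{m}$
is a maximal valid sequence.

(b) Suppose $G$ has no bad component and $\alpha$ is not successful. Then
there are $p$ and $q$ as in (a). If $a_{1}$ is safe, they may be chosen with
$j\geq2$.
\end{lemma}

\begin{proof}
(a) Let $p_{0}$ and $q_{0}$ be the projections of $p$ and $q$ on $U^{\perp}$.
Then $p_{0}\cdot p_{0}=q_{0}\cdot q_{0}=0$ and $p_{0}\cdot q_{0}=1$. The
projections of $p$, $q$ and $a_{j}$ on $\langle a_{1},\ldots,a_{j-1}%
\rangle^{\perp}$ are $e_{j}+p_{0}$, $\varepsilon e_{j}+q_{0}$ and $e_{j}$, for
some $\varepsilon\in GF(2)$. The first has square 1, and the first two have
Gram determinant $\varepsilon+(\varepsilon+1)^{2}=1$. For $i\geq j$, the
prefix ending with $a_{i}$ spans the nondegenerate subspace $\langle
e_{1},\ldots,e_{i}\rangle\oplus\langle p_{0},q_{0}\rangle$. Hence the new
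sequence is valid. It is maximal because its span contains $\chi$.

(b) The graph $G/\alpha$ has a bad component. If all its vertices had level 0,
it would be a bad component of $G$. If all had level at most 1, it would be a
bad component of $G/a_{1}$. Take $p$ of greatest level in this component, and
let $q$ be a neighbor of $p$ in it.
\end{proof}

Consequently, if $G$ has no bad component then repeated insertions turn any
maximal sequence $\alpha$ into a successful one, which we call a
\textit{completion} of $\alpha$. Every completion has the same last letter as
$\alpha$. If the first letter of $\alpha$ is safe, some completion has the
same first letter too. Notice also that whether a pair $\{p,q\}$ can be
inserted depends only on the span of $\alpha$, although the place and order of
insertion may depend on $\alpha$ itself.

Next we compare two possible first letters. For a looped vertex $u$ let
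\[
L_{u}=\{z\in V:z\cdot(\chi+u)=1\}
\]
be the set of looped vertices of $G/u$. If $u$ and $v$ are looped then
\begin{equation}
L_{u}\,\triangle\,L_{v}=\{z\in V:z\cdot(u+v)=1\}. \label{diff}
\end{equation}
So $L_{u}$ determines the vector $u$. If $u\cdot v=1$ then $u+v$ is the
projection of $u$ on $v^{\perp}$, and $L_{u}\,\triangle\,L_{v}$ is the set of
neighbors of $u$ in $G/v$.

\begin{definition}
Let $u$ and $v$ be looped vertices that are distinct as vectors. They form a
pair of \emph{type I} if $u\cdot v=0$, and a pair of \emph{type II} if $u\cdot
v=1$ and neither of $L_{u}$, $L_{v}$ contains the other. The ordered pair
$(u,v)$ is of \emph{type III} if $L_{v}\subset L_{u}$.
\end{definition}

If $u\cdot v=0$ then $v\in L_{u}-L_{v}$ and $u\in L_{v}-L_{u}$. Hence the
three types are mutually exclusive, and $u\cdot v=1$ in type III.

\begin{lemma}
\label{exchange} (a) If $u,v$ is of type I, then $uv$ and $vu$ are valid.

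(b) If $u,v$ is of type II, $y\in L_{u}-L_{v}$ and $y^{\prime}\in L_{v}-L_{u}%
$, then $uyvy^{\prime}$ and $vy^{\prime}uy$ are valid.

(c) Suppose $(u,v)$ is of type III and $y\in Y=L_{u}-L_{v}$. Let $vX$ be a
valid sequence with no letter in $Y$. Then $u$ does not occur in $X$, and $uX$
and $uyvX$ are valid. If $vXy$ is valid then so is $vXyu$, and
\[
\chi_{vXyu}=\chi_{vX}+u+v.
\]
\end{lemma}

\begin{proof}
Part (a) is clear. In the other cases $s=u+v$ is orthogonal to $u$, to $v$ and
to itself. If $S$ is a list of vectors orthogonal to $s$, and $y\cdot s=1$,
then
\begin{equation}
\det(uvS)=0\quad\text{and}\quad\det(uS)=\det(vS)=\det(uyvS). \label{twin}
\end{equation}
Indeed $uS$ and $vS$ have the same Gram matrix. In the other two lists we may
replace $u$ by $s$. The row of $s$ is then zero, apart from a 1 in the column
of $y$ when $y$ is present, and we expand along this row and the corresponding
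column.

In (b), $uy$ is valid, $\det(uyv)=\det(v)=1$, and (\ref{twin}) applied to the
single vector $y+y^{\prime}$ gives
\[
\det(uyvy^{\prime})=\det(v,\,y+y^{\prime})=(y+y^{\prime})\cdot(\chi+v)=1.
\]
The second sequence is handled symmetrically.

In (c) the letters of $X$ are orthogonal to $s$ by (\ref{diff}), so all the
assertions except the last follow from (\ref{twin}). The vector $s$ lies in
the span of $vXyu$ and is orthogonal to $vX$. It is therefore a nonzero vector
of square 0 in the span of the last two orthonormal vectors of $vXyu$, so it
is their sum.
\end{proof}

\section{Singular adjacency matrices}

Suppose Theorem \ref{main} (a) is false. Throughout Sections 4, 5 and 6, $G$
is a counterexample with as few vertices as possible. We write $\sigma\sim
\tau$ if two successful sequences are joined by steps of distance at most 4,
and we refer to the equivalence classes simply as \textit{classes}. There are
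at least two classes, so $r>4$ and $G$ has no bad component.

\begin{lemma}
\label{prefix} If two successful sequences of $G$ have nonempty proper
prefixes with the same span, then they lie in the same class.
\end{lemma}

\begin{proof}
Let the sequences be $\sigma_{1}\sigma_{2}$ and $\tau_{1}\tau_{2}$, where
$\sigma_{1}$ and $\tau_{1}$ span $U$. Then $\sigma_{1}$ and $\tau_{1}$ are
successful in the subgraph of $G$ induced by the vertices that lie in $U$,
while $\sigma_{2}$ and $\tau_{2}$ are successful in the subgraph of
$G/\sigma_{1}$ induced by the other vertices. Any successful sequence of the
first graph, followed by any successful sequence of the second, is successful
in $G$. Both graphs are smaller than $G$, so $\sigma_{1}\sigma_{2}\sim\tau
_{1}\sigma_{2}\sim\tau_{1}\tau_{2}$.
\end{proof}

In particular, the successful sequences that begin with a given safe vertex
$u$ all lie in one class, denoted $K(u)$.

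\begin{proposition}
\label{nonsingular} The matrix $A(G)$ is nonsingular.
\end{proposition}

\begin{proof}
Suppose not. Then the letters of a successful sequence induce a proper
subgraph of $G$ of rank $r$. By minimality, two successful sequences with the
same set of letters lie in the same class. Let $u$ and $v$ be safe vertices
with $K(u)\neq K(v)$. They are distinct as vectors, by Lemma \ref{prefix}.

We claim that there do not exist valid sequences $\alpha$ and $\beta$ with the
same set of letters, such that $\alpha$ begins with $u$, $\beta$ begins with
$v$, and $\alpha$ does not end with $v$. Suppose there are, and choose them as
long as possible. They are maximal, since otherwise one letter could be
appended to both. Let $U$ be their span. A vertex $z\notin U$ has a neighbor
in $G/\alpha$. If the projection of $z$ on $U$ were not $0$, $u$ or $v$, then
$z$ would have level at least 2 with respect to both sequences, and Lemma
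\ref{insert} (a) would lengthen both without changing their first or last
letters. So if we write $\alpha=\alpha_{1}\alpha_{2}$ with $\alpha_{1}$ ending
in $v$, then every vertex outside $U$ lies in the proper subspace
\[
H=\langle\alpha_{1}\rangle\oplus U^{\perp}.
\]

It follows that every completion of $\alpha$ has a prefix that spans $H$. To
see this, suppose some insertions have produced $\alpha_{1}^{\prime}\alpha
_{2}$ with span $U^{\prime}$, where $\alpha_{1}^{\prime}$ spans $H\cap
U^{\prime}=\langle\alpha_{1}\rangle\oplus(U^{\perp}\cap U^{\prime})$. The
projection of $H$ on $U^{\prime}$ is $H\cap U^{\prime}$. Hence the next two
letters are inserted before the last letter of $\alpha_{1}^{\prime}$, and as
they lie in $H$, the supposition holds again.

Now let $\alpha^{\prime}$ be a completion of $\alpha$ that begins with $u$,
and $\beta^{\prime}$ a completion of $\beta$ that begins with $v$. The pairs
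that were inserted in $\beta$ can be inserted in $\alpha$ in the same
succession, giving a completion $\alpha^{\prime\prime}$ of $\alpha$ with the
same letters as $\beta^{\prime}$. Then $\alpha^{\prime}\sim\alpha
^{\prime\prime}$ by Lemma \ref{prefix}, and $\alpha^{\prime\prime}\sim
\beta^{\prime}$. This contradicts $K(u)\neq K(v)$, and proves the claim.

By the claim and Lemma \ref{exchange} (b), the pair $u,v$ is not of type II.
Suppose it is of type III, say with $L_{v}\subset L_{u}$. A successful
sequence that begins with $v$ spans $E$, so it has a first letter $y$ with
$y\cdot(u+v)=1$. Let $vXy$ be the corresponding prefix. As $y\notin L_{v}$,
$X$ is not empty, and the sequences $uyvX$ and $vXyu$ contradict the claim.
Hence the pair is of type I. If some $uvw$ were valid then $uvw$ and $vuw$
would contradict the claim, so $uv$ is maximal and $\chi=u+v$.

This conclusion applies to any two safe vertices with different classes.
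Therefore every safe vertex equals $u$ or $v$ as a vector. Take a completion
of $vu$ that begins with $v$, and insert the same pairs in $uv$. The inserted
vertices lie outside $\langle u,v\rangle$, so none of them is safe, and the
resulting completion of $uv$ must begin with $u$. The two completions have the
same letters, so $K(u)=K(v)$ after all.
\end{proof}

\section{Separated pairs}

We now know that $V$ is a basis of $E$. Let $W$ be the set of vertices that
appear in the expression of $\chi$ in this basis. By Proposition \ref{basic},
\[
W=\{w\in V:\det(V-w)=1\},
\]
a valid sequence is maximal if and only if it includes all of $W$, and the
last letter of a maximal sequence belongs to $W$. By Lemma \ref{prefix},
successful sequences with the same last letter lie in the same class. Hence
$|W|\geq2$, and no one-letter sequence is maximal.

The next lemma extends the notation $K(u)$ to looped vertices that are not
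safe.

\begin{lemma}
\label{class} For every looped vertex $u$, the completions of all the maximal
sequences that begin with $u$ lie in a single class $K(u)$.
\end{lemma}

\begin{proof}
Let $R$ be the set of vertices in those components of $G/u$ that have loops.
The matrix $A(G/u)[V-u]$ is nonsingular, and it is block diagonal with $R$ as
one block, so $\det(V-R)=1$. A bad component of $G-R$ would contain neither
$u$ nor a neighbor of $u$. Its vertices would then have the same neighbors in
$G$ as in $G/u$, so none in $R$, and it would be a bad component of $G$. Hence
$G-R$ has a successful sequence $\gamma$, which lists all of $V-R$. The graphs
$G/\gamma$ and $G/u$ induce the same subgraph on $R$.

If $uX$ is maximal then $X$ is a nonempty maximal sequence of this subgraph.
Let $\rho$ be a completion of $X$ there. Then $\gamma\rho$ is successful in
$G$, and has the same last letter as every completion of $uX$. So these
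completions lie in the class of the successful sequences that begin with
$\gamma$, which does not depend on $X$.
\end{proof}

\begin{definition}
Two looped vertices $u$ and $v$ are \emph{separated} if $K(u)\neq K(v)$.
\end{definition}

Separated pairs exist, since there are two classes. Suppose $u$ and $v$ are
separated, and $\alpha$ and $\beta$ are valid sequences beginning with $u$ and
$v$ respectively. We will use the following facts repeatedly.

\smallskip

(S1) If $\alpha$ and $\beta$ are maximal, their last letters are different.

(S2) If $\alpha$ and $\beta$ have the same set of letters, they are maximal.

\smallskip

\noindent The first holds because completion preserves last letters. If the
second failed, we could append the same letters to both sequences until they
became maximal, and contradict the first.

\begin{lemma}
\label{onetwo} Let $u$ and $v$ be separated.

(a) If they are of type I then $W=\{u,v\}$, and $G$ has a looped vertex other
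than $u$ and $v$.

(b) If they are of type II then $L_{u}\,\triangle\,L_{v}$ consists of two
vertices $y$ and $y^{\prime}$,
\[
\{y,y^{\prime}\}\subseteq W\subseteq\{u,v,y,y^{\prime}\},
\]
and $G$ has a looped vertex outside $\{u,v,y,y^{\prime}\}$.
\end{lemma}

\begin{proof}
In (a) let $\alpha=uv$ and $\beta=vu$. In (b) choose $y\in L_{u}-L_{v}$ and
$y^{\prime}\in L_{v}-L_{u}$, and let $\alpha=uyvy^{\prime}$ and $\beta
=vy^{\prime}uy$. Let $P$ be the common set of letters and $U$ its span. By
(S2) both sequences are maximal, so $W\subseteq P$ and both last letters lie
in $W$. In (b) this applies to every choice of $y$ and $y^{\prime}$, so there
is only one choice.

Suppose no vertex outside $P$ is looped. Let $(e_{i})$ and $(f_{i})$ be the
orthonormal bases of $U$ given by $\alpha$ and $\beta$, and let $\varphi$ be
the isometry of $E$ that maps each $e_{i}$ to $f_{i}$ and fixes $U^{\perp}$
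pointwise. It fixes $\chi=\sum e_{i}=\sum f_{i}$. We claim that it fixes every
vertex $z\notin P$. In case (a), the projection of $z$ on $U$ is orthogonal to
$\chi=e_{1}+e_{2}$, so it is $0$ or $\chi$. In case (b), $s=u+v$ is a nonzero
vector of square 0 in $\langle u,y,v\rangle\cap u^{\perp}$, so $s=e_{2}+e_{3}%
$. Likewise $s=f_{2}+f_{3}$, so $\varphi$ fixes $s$. The projection of $z$ on
$U$ is orthogonal to both $s$ and $\chi$, and $\langle s,\chi\rangle=\langle
e_{2}+e_{3},e_{1}+e_{4}\rangle$ is its own orthogonal complement in $U$. The
claim follows in both cases.

Take a completion $\sigma$ of $\alpha$, and form $\tau$ from it by putting the
$i$th letter of $\beta$ in the place of the $i$th letter of $\alpha$, for each
$i$. Then $\varphi$ maps the span of each prefix of $\sigma$ onto the span of
the corresponding prefix of $\tau$, so $\tau$ is successful. It has the same
last letter as $\beta$, so $\tau\in K(v)$. But $\sigma\in K(u)$, and the two
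differ in at most four positions. This is a contradiction.
\end{proof}

Pairs of type III require more work. Let $(u,v)$ be a separated pair of type
III, and let $Y=L_{u}-L_{v}$. In $G/v$ the vertex $u$ is unlooped, its
neighbors are the elements of $Y$, and these are unlooped too. Let $D$ be the
set of vertices in those components of $(G/v)-Y$ that have loops, and let
\[
Z=V-(D\cup\{u,v\}).
\]
Then $L_{v}\subseteq D$, $\emptyset\neq Y\subseteq Z$ and $u,v\notin D$. Every
edge of $G/v$ that leaves $D$ ends in $Y$.

\begin{lemma}
\label{structure} Let $(u,v)$ be a separated pair of type III.

(a) Suppose $vX$ is valid and has no letter in $Y$. Then the letters of $X$
lie in $D$, and exactly one of the following holds.

\quad(i) In $G/vX$ some vertex of $D$ is looped, and no vertex of $Y$ is.

\quad(ii) The looped vertices of $G/vX$ are precisely those of $Y$, and
$\chi=\chi_{vX}+u+v$.

(b) There is an ordering $X=x_{1}\ldots x_{m}$ of $D$, with $m\geq1$, such
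that $vX$ is valid. In $G/v$ the vertex $x=x_{m}$ is adjacent to every vertex
of $Y$, and no other vertex of $D$ has a neighbor in $Y$.

(c) $u,x\in W$ and $W\cap Z=\emptyset$.

(d) If $z\in Z$ is looped in $G$, then $L_{z}\not\subseteq L_{v}$.
\end{lemma}

\begin{proof}
(a) The sequence $X$ is valid in $(G/v)-Y$, so it lies in $D$ and leaves the
vertices outside $D\cup Y$ unlooped. Suppose some $y\in Y$ is looped in
$G/vX$. Then $vXyu$ and $uyvX$ are valid by Lemma \ref{exchange} (c), and
maximal by (S2). Hence $\chi=\chi_{vX}+u+v$, and (ii) follows from Proposition
\ref{basic} (c) and (\ref{diff}). Suppose instead that no vertex of $D\cup Y$
is looped in $G/vX$. Then $vX$ is maximal, so $X$ is not empty. For $y\in Y$
the sequence $uyvX$ is also maximal, and this contradicts (S1).

(b) Let $J$ be the subgraph of $G/v$ induced by $D$. It is not empty, and each
of its components has a loop. Let $X=x_{1}\ldots x_{m}$ be any successful
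sequence of $J$, and let $v,e_{1},\ldots,e_{m}$ be the orthonormal vectors of
$vX$. Alternative (i) holds for each proper prefix of $X$, and (ii) holds for
$X$ itself. So the vertices of $Y$ change their loop status at the last step
and at no other:
\begin{equation}
\text{for }y\in Y,\qquad y\cdot e_{i}=1\text{ if and only if }i=m.
\label{last}
\end{equation}

Suppose $d\in D$ does not occur in $X$, and let $d_{0}$ be its projection on
$\langle vX\rangle^{\perp}$. As $X$ is successful in $J$, $d_{0}$ is
orthogonal to $D$. As $d_{0}$ is a sum of projections of elements of $D$ on
$v^{\perp}$, it is orthogonal to all the vertices outside $D\cup Y$. Now $d$
has a loop or a neighbor in $J$, so in the space of $J$ it has some level
$j\geq1$ with respect to $X$. Substituting $d$ for $x_{j}$ gives another
successful sequence of $J$. In $E$, the orthonormal vector belonging to its
$j$th letter is $e_{j}+d_{0}$. Since (\ref{last}) holds for both sequences,
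$d_{0}$ is orthogonal to $Y$. Thus $d_{0}=0$, which is impossible because $V$
is a basis.

So $X$ lists all of $D$. The projection of $x_{i}$ on $v^{\perp}$ lies in
$e_{i}+\langle e_{1},\ldots,e_{i-1}\rangle$, and hence (\ref{last}) gives the
stated adjacencies.

(c) This follows from $\chi=\chi_{vX}+u+v$ and Proposition \ref{basic} (d).

(d) As $z$ is unlooped in $G/v$, $z\cdot v=1$. So the nonempty set
$L_{z}\,\triangle\,L_{v}$ consists of the neighbors of $z$ in $G/v$. It
contains $u$ if $z\in Y$, and it is contained in $Z$ otherwise. Either way it
has an element outside $L_{v}$.
\end{proof}

We call $x$ the \textit{exit} of the pair $(u,v)$.

\begin{lemma}
\label{three} Let $(u,v)$ be a separated pair of type III, with exit $x$.
Suppose no vertex of $Z$ is looped in $G$. Then $v\notin W$, and some vertex
of $D-x$ is looped in $G$.
\end{lemma}

\begin{proof}
The vertices of $Z$ are unlooped in both $G$ and $G/v$, so they are orthogonal
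to $v$ and have the same neighbors in the two graphs. Thus the edges of $G$
that leave $Z$ are precisely those joining $Y$ to $u$ and to $x$. If $\alpha$
is a valid sequence with no letter in $Z$, it follows that all the vertices of
$Y$ have the same projection on $\langle\alpha\rangle$, and the vertices of
$Z-Y$ have projection 0. Fix $y\in Y$. We conclude that

\smallskip

$(\ast)$ the subgraph of $G/\alpha$ induced by $Z$ is the same for all such
$\alpha$ with $\det(\alpha y)=1$.

\smallskip

Let $X$ be as in Lemma \ref{structure} (b), and write $X_{i}=x_{1}\ldots
x_{i}$. In $G/vX$ the vertices of $Y$ are looped and adjacent to $u$. A bad
component of $G/vX$ would therefore lie in $Z-Y$, and would be a bad component
of $G$. So $vX$ extends to a successful sequence. Its last letter lies in $W$,
so it has the form
\[
\sigma=v\,X\,\zeta\,u
\]
for some ordering $\zeta$ of $Z$. As $\sigma\in K(v)$, no successful sequence
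within distance 4 of $\sigma$ can begin with $u$.

Suppose $v\in W$. The sequence $vXyu$ is maximal, so $\det(uXy)=1$ by
Proposition \ref{basic} (d). Also $uX$ is valid, so $uX\zeta$ is valid by
$(\ast)$. As $\det V=1$, the sequence $u\,X\,\zeta\,v$ is successful. It is
within distance 2 of $\sigma$, a contradiction.

Suppose now that no vertex of $D-x$ is looped in $G$, and let $j\geq0$ be the
even member of $\{m-2,m-1\}$. We claim that
\[
\tau=u\,X_{j}\,\zeta\,v\,x_{j+1}\ldots x_{m}
\]
is successful. Changing the $vv$ entry of the Gram matrix of $vX_{j}$ to 0
produces an alternating matrix of odd order, which is singular. Hence $\det
X_{j}=\det(vX_{j})=1$. The vertex $y$ is unlooped and its only neighbor in
$uX_{j}$ is $u$, so $\det(uX_{j}y)=\det X_{j}=1$. By $(\ast)$, $uX_{j}\zeta$
is valid. For $i<m$ there is no edge of $G/v$ between $X_{i}$ and
$Z\cup\{u\}$, so
\[
\det(vX_{i}\zeta u)=\det(vX_{i})\cdot\det A(G/v)[Z\cup\{u\}]=\det
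A(G/v)[Z\cup\{u\}].
\]
When $i=m-1$ the left side is $\det(V-x)$, which is 1 because $x\in W$. So it
is 1 for every $i<m$. This verifies the remaining proper prefixes of $\tau$,
and proves the claim. The common subsequence $X_{j}\zeta$ of $\sigma$ and
$\tau$ omits $m-j+2\leq4$ letters, and again we have a contradiction.
\end{proof}

\section{Duality}

So far we have examined sequences from their first letters. For an
interlacement graph, one could just as well take the final Euler circuit as
the point of reference. For a general graph this corresponds to inverting the
adjacency matrix.

\begin{proposition}
\label{dual} $|W|\geq3$.
\end{proposition}

\begin{proof}
Whatever the type of a separated pair, Lemma \ref{onetwo} or Lemma \ref{three}
provides a looped vertex outside it. So every smallest counterexample has at
least three looped vertices. Let $G^{\ast}$ be the looped graph with adjacency
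matrix $A^{-1}$. Jacobi's identity gives $\det A^{-1}[S]=\det A[V-S]$ for
every $S\subseteq V$. Hence the successful sequences of $G^{\ast}$ are those
of $G$ read backward, and $G^{\ast}$ is also a smallest counterexample. Its
looped vertices are the elements of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
By Proposition \ref{dual} and Lemma \ref{onetwo} (a), no separated pair is of
type I. That is, separated vertices are adjacent. For the other two types we
have the following information.
\[
\begin{tabular}{|cl|}\hline
type of $(u,v)$ & consequences\\\hline
II & $L_{u}\,\triangle\,L_{v}\subseteq W\subseteq(L_{u}\,\triangle\,L_{v})\cup\{u,v\}$
and $|L_{u}\,\triangle\,L_{v}|=2$\\
III & $u\in W$ and $(L_{u}\,\triangle\,L_{v})\cap W=\emptyset$\\\hline
\end{tabular}
\]

1. \textit{The choice of a pair.} Since $|W|\geq3$, every separated pair meets
$W$. So the looped vertices outside $W$ all have the same class. There is at
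least one such vertex: apply Lemma \ref{onetwo} (b) or Lemma \ref{three} to
any separated pair, recalling that $Z\cap W=\emptyset$. Choose a looped vertex
$u$ with a different class. Then $u\in W$, and $u$ is separated from every
looped $z\notin W$. For each such $z$, either $L_{z}\subset L_{u}$, or the
pair is of type II and $L_{u}\,\triangle\,L_{z}=W-u$. The second alternative
holds for at most one $z$, and if it does hold then Lemma \ref{onetwo} (b)
supplies another looped vertex outside $W$. We may therefore choose a looped
$v\notin W$ with $L_{v}\subset L_{u}$, and subject to these conditions with
$L_{v}$ maximal under inclusion. Let $Y$, $D$, $Z$ and $x$ be associated with
$(u,v)$ as in Section 5. We write $N(a)$ for the set of neighbors of a vertex
$a$ in $G/v$.

2. \textit{No vertex of $Z$ is looped in $G$.} Suppose $z\in Z$ is looped.
Then $z\cdot v=1$. Also $z\notin W$, so $z$ is separated from $u$ and $z\cdot
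u=1$. By (\ref{diff}), $z\notin Y$. Hence $L_{z}\,\triangle\,L_{v}=N(z)$ is a
nonempty subset of $Z$, and $L_{z}$ properly contains $L_{v}$. The set
$L_{u}\,\triangle\,L_{z}=Y\,\triangle\,N(z)$ lies in $Z$ and so misses $W$,
which rules out type II. Thus $L_{z}\subset L_{u}$, contradicting the choice
of $v$.

3. \textit{Every vertex $a\in D$ that is looped in $G$ is separated from $u$,
and has $L_{a}\,\triangle\,L_{v}=N(a)$.} As $a\notin Y$, $a\cdot u=a\cdot v$.
The vertex $a$ is separated from at least one of $u$ and $v$, so both products
are 1. Hence $L_{a}\,\triangle\,L_{v}=N(a)$, and this set does not contain $u$.

It remains to show that $a$ is not separated from $v$. Suppose it is. Type II
would give $W\subseteq N(a)\cup\{a,v\}$, although $u\in W$. As $v\notin W$,
the pair $(a,v)$ is of type III, and $a\in W$. Parts (b) and (c) of Lemma
\ref{structure}, applied to $(a,v)$, give a valid sequence $vX^{\prime}$ that
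omits $a$ and includes the rest of $W$. In particular it includes $u$, so by
Lemma \ref{exchange} (c) it has a letter in $Y$. Let $vX^{\prime\prime}$ be
the prefix preceding the first such letter. Lemma \ref{structure} (a), applied
to $(u,v)$, gives $\chi=\chi_{vX^{\prime\prime}}+u+v$. This contradicts $a\in
W$.

4. \textit{Every looped vertex $a\notin\{u,x\}$ of $G$ has $L_{a}\subset
L_{u}$.} This is known for $a=v$, so by step 2 we may assume $a\in D-x$. Then
$N(a)\subseteq D$ by Lemma \ref{structure} (b), and therefore
\[
L_{u}\,\triangle\,L_{a}=Y\cup N(a).
\]
The nonempty set $Y$ lies in $L_{u}$ and misses $W$. So the separated pair
$(u,a)$ is of type III, as asserted. We also see that $N(a)\subseteq
L_{u}-Y=L_{v}$, and that $N(a)\cap W=\emptyset$.

5. \textit{Neither $x$ nor any element of $N(x)$ lies in $L_{v}$.} If $x\in
L_{v}$, let $X=x$. If $x\notin L_{v}$ and $q\in N(x)\cap L_{v}$, let $X=qx$.
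In either case $vX$ is valid, and the vertices of $Y$ are looped in $G/vX$ by
Lemma \ref{structure} (b). Hence $\chi=\chi_{vX}+u+v$. In the second case the
coefficient of $q$ in $\chi_{vX}$ is $\det(vx)=0$. As $v\notin W$, we obtain
$W\subseteq\{u,x\}$, contrary to Proposition \ref{dual}.

6. \textit{The vertex $x$ is looped in $G$.} By step 2 and Lemma \ref{three},
some $a\in D-x$ is looped in $G$. By steps 3 and 4, $(u,a)$ is a separated
pair of type III with $L_{u}-L_{a}=Y\cup N(a)$. Suppose $x$ is unlooped in
$G$. It is unlooped in $G/v$ by step 5, so $x\cdot v=0$. As $x\in W$, $x\notin
N(a)$, and so $x\cdot a=0$ too. Therefore $x$ has the same neighbors in $G$,
$G/v$ and $G/a$. Apply Lemma \ref{structure} to $(u,a)$. By part (c), $x$
belongs to the set that plays the role of $D$. It has neighbors in $Y$, so by
part (b) it is the exit of $(u,a)$, and it is adjacent to every element of
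$N(a)$. But $N(a)$ is a nonempty subset of $L_{v}$, so this contradicts step 5.

7. \textit{The contradiction.} By steps 3 and 6, $x$ is separated from $u$ and
\[
L_{x}\,\triangle\,L_{u}=N(x)\,\triangle\,Y=N(x)-Y.
\]
By step 5 this set is disjoint from $L_{u}=L_{v}\cup Y$. So $(x,u)$ is a
separated pair of type III, and its second member lies in $W$. By Lemma
\ref{three}, the set that plays the role of $Z$ for this pair contains a
looped vertex $z$ of $G$. Then $z\notin\{u,x\}$, and $L_{z}\not\subseteq
L_{u}$ by Lemma \ref{structure} (d). This contradicts step 4. Hence there is
no counterexample.
\end{proof}

\section{An example}

The last exchange in the proof of Lemma \ref{three} can be unavoidable.

\medskip

\begin{proof}[Proof of Theorem \ref{main} (b)]
Let $G$ be the interlacement graph of the double occurrence word
\[
u\,z_{1}\,v\,a\,u\,v\,b\,a\,z_{2}\,z_{1}\,z_{3}\,z_{2}\,z_{3}\,b,
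\]
with loops at $u$ and $v$. Its non-loop edges are $uv$, $ua$, $va$, $ab$,
$bz_{1}$, $uz_{1}$, $z_{1}z_{2}$ and $z_{2}z_{3}$. The sequences
\[
v\,a\,b\,z_{1}z_{2}z_{3}\,u\qquad\text{and}\qquad u\,z_{1}z_{2}z_{3}\,v\,a\,b
\]
are successful. The following table lists every way to depart from one of them
after the first letter, along with a bad component that results.
\[
\begin{tabular}{|lcl|}\hline
prefix & next letter & bad component\\\hline
$vabz_{1}$ & $u$ & $\{z_{2},z_{3}\}$\\
$u$ & $a$ & $\{v,z_{1},z_{2},z_{3}\}$\\
$uz_{1}$ & $b$ & $\{a,v,z_{2},z_{3}\}$\\
$uz_{1}$ & $v$ & $\{z_{2},z_{3}\}$\\
$uz_{1}z_{2}$ & $a$ & $\{v,z_{3}\}$\\
$uz_{1}z_{2}z_{3}$ & $b$ & $\{a,v\}$\\\hline
\end{tabular}
\]
So there are no other successful sequences. The blocks $vab$, $z_{1}z_{2}%
z_{3}$ and $u$ occur in opposite orders in the two sequences, so a longest
common subsequence has length $3=7-4$.
\end{proof}

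\section{Euler circuits and reversals}

Let $\pi$ be a signed permutation of $\{1,\ldots,n\}$. Replace each entry $+i$
by $2i-1,2i$ and each entry $-i$ by $2i,2i-1$, and place the resulting list
between $0$ and $2n+1$. The \textit{reality edges} of $\pi$ join the first
number in this list to the second, the third to the fourth, and so on. The
\textit{desire edges} are the pairs $\{2i,2i+1\}$, and the \textit{gene edges}
are the pairs $\{2i-1,2i\}$ together with $\{0,2n+1\}$. In this way signed
permutations are identified with the perfect matchings that form a single
cycle with the gene edges. Two of them are related by a reversal if and only
if one matching is obtained from the other by replacing exactly two edges.

Suppose the reality and desire edges of $\pi$ form $c$ alternating cycles. A
reversal increases this number by at most 1, so sorting $\pi$ takes at least
$d=n+1-c$ reversals. We use the following result of Hannenhalli and Pevzner
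\cite{HP}; see also \cite{Be}. Exactly $d$ reversals suffice if and only if
$\pi$ has no hurdles, and in that case there is a scenario of length $d$ in
which every reversal creates a reality edge equal to a desire edge. For our
purposes the first assertion may serve as the definition of having \textit{no
hurdles}. We assume $\pi$ has none, and that $d\geq1$.

Orient each alternating cycle of $\pi$, and regard it as the boundary of a
disk. A \textit{chord} is a pair of distinct reality edges on one cycle. Two
chords \textit{cross} if their four reality edges are distinct and alternate
around a cycle. A set $S$ of pairwise noncrossing chords may be drawn as
disjoint arcs in the disks, with endpoints in the interiors of reality edges.
These arcs cut the disks into $c+|S|$ \textit{pieces}. Let $M_{S}$ be the
matching that joins the head of each desire edge to the tail of the next
desire edge on the boundary of the same piece. Then $M_{\emptyset}=\pi$.

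\begin{definition}
A \emph{code} for $\pi$ is a sequence of $d$ distinct, pairwise noncrossing
chords such that for every prefix $S$, each piece has a desire edge on its
boundary and $M_{S}$ is a signed permutation.
\end{definition}

Each chord of a code changes two edges of the matching, and at the end there
are $n+1$ pieces with one desire edge each. So a code describes a shortest
scenario. Conversely, every shortest scenario has a code. For each of its
reversals must split an alternating cycle, that is, it must divide the desire
edges of one piece into two cyclic intervals; and this division is produced by
an arc in that piece, joining points just beyond the ends of the two
intervals. If no cycle has more than two desire edges, as in the infinite
sites model, the code of a scenario is unique. In general there may be
several.

\begin{theorem}
\label{reversals} If $\pi$ has no hurdles, then any two codes for $\pi$ are
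joined by a chain of codes in which consecutive members have a common
subsequence of length at least $d-4$.
\end{theorem}

\begin{proof}
Let $F$ be a set of pairwise noncrossing chords that contains the chords of
some code, drawn as above. The gene and reality edges of $\pi$ form a circle.
Identifying the two endpoints of each arc of $F$ turns this circle into an
Euler circuit $C$ of a connected 4-regular graph with vertex set $F$. At each
vertex consider the transition that pairs the half-edges lying on the same
side of the arc. Let $G_{F}$ be the interlacement graph of $C$, with a loop
wherever this transition is inconsistent with the edge-directions of $C$.

For $S\subseteq F$ let $P_{S}$ be the circuit partition that uses these
transitions at the vertices of $S$, and follows $C$ elsewhere. The
circuit-nullity formula \cite{Tb, T4} states that $|P_{S}|-1$ is the nullity
of $A(G_{F})[S]$ over $GF(2)$. The circuits of $P_{S}$ correspond to the
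cycles formed by $M_{S}$ and the gene edges, together with the boundaries of
the pieces that have no desire edge. So $\det S=1$ in $G_{F}$ if and only if
every piece has a desire edge and $M_{S}$ is a signed permutation. This forces
$|S|\leq d$, and equality is attained. Hence $A(G_{F})$ has rank $d$, and the
successful sequences of $G_{F}$ are exactly the codes whose chords lie in $F$.

Call a chord \textit{short} if its reality edges are the two that meet some
desire edge. The scenario of Hannenhalli and Pevzner splits off one desire
edge at each step, so it has a code $\tau$ consisting of short chords. A short
chord crosses no chord at all. Given any code $\sigma$, we may therefore let
$F$ be the set of chords that occur in $\sigma$ or $\tau$. Theorem \ref{main},
applied to $G_{F}$, joins $\sigma$ to $\tau$.
\end{proof}

Consider the Markov chain that deletes four letters at random (or all of them,
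if there are fewer), inserts equally many random letters in random positions,
and accepts the result if it is successful. Its transition matrix is symmetric
with positive diagonal, and Theorem \ref{main} says that it is irreducible. So
it converges to the uniform distribution on the successful sequences of any
graph that has one. For codes, let $k_{i}$ be the number of chords that could
follow the first $i-1$ chords of a code and produce its $i$th reversal. Give
the code the weight $1/(k_{1}\cdots k_{d})$. The weights of the codes of each
scenario sum to 1. By Theorem \ref{reversals}, the Metropolis chain with the
same proposals and these weights is irreducible, and the scenario it describes
converges in distribution to a uniformly random shortest scenario of $\pi$.

\end{document}
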